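\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}

\title[Non-squeezing for generalized BBM equations]{Symplectic non-squeezing for generalized BBM equations on the line and on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
$$u_t-u_{txx}+f(u)_x=0,\qquad x\in\R\ \text{ or }\ x\in\T,$$
where $f$ is a polynomial whose degree is odd or at most four. We show that its flow is global on the symplectic phase space $\dot H^{-1/2}\cap\dot H^{1/2}$, and that the image of a ball of radius $r$ has a projection of area at least $\pi r^2$ on every symplectic plane. For the other degrees the same inequality holds as long as the solutions stay bounded. The proof rests on an abstract non-squeezing theorem, which covers every weakly continuous symplectic embedding of a Hilbert ball with uniformly continuous differential. An example with bounded derivatives of all orders shows that weak continuity cannot be dropped. This answers a question of Abbondandolo.
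\end{abstract}

\maketitle

\section{Introduction}

The classical model for long waves of small amplitude in a shallow channel is the Korteweg--de Vries (KdV) equation. By trading one space derivative of its dispersive term for a time derivative, Benjamin, Bona and Mahony \cite{BBM} were led to the BBM equation $u_t+u_x+uu_x-u_{txx}=0$. It is the case $f(u)=u+u^2/2$ of the family
\begin{equation}\label{eq:bbm}
u_t-u_{txx}+f(u)_x=0,\qquad f(u)=\sum_{k=1}^d c_ku^k,\qquad x\in M,
\end{equation}
where $d\ge2$, the $c_k$ are real, $c_d\neq0$, and $M$ is $\R$ or $\T=\R/2\pi\Z$.

For $d=2$, global well-posedness in $H^s$, $s\geq0$, is due to Bona and Tzvetkov \cite{BT} on $\R$ and to Roum\'egoux \cite{R} on $\T$. For odd powers, global solutions below $H^1$ have been obtained from the conservation of the Hamiltonian \cite{BC,KK,Bar}. For even powers the Hamiltonian has no sign, and global existence below $H^1$ for even $d\geq4$ is listed as open in \cite{Bar}.

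Normalize the Fourier transform to be unitary, with $d\xi$ the counting measure on $\Z$ if $M=\T$. The phase space of \eqref{eq:bbm} is the space $Z$ of real functions such that
$$\|u\|_Z^2=\int\frac{1+\xi^2}{|\xi|}\,|\widehat u(\xi)|^2\,d\xi<\infty .$$
On the line $Z=\dot H^{-1/2}\cap\dot H^{1/2}$, and on the circle $Z$ consists of the $H^{1/2}$ functions of mean zero. The symplectic form is $\omega(u,v)=\langle Ju,v\rangle_Z$, where $J$ is the multiplier $-i\sgn\xi$. Let $B_r(\bar u)$ be the open ball of $Z$ with centre $\bar u$ and radius $r$. For $a,b\in Z$ with $\omega(a,b)=1$, the map
$$P_{a,b}(u)=\big(\omega(u,b),\,\omega(a,u)\big)\in\R^2$$
gives the coordinates of the symplectic projection of $u$ on the plane spanned by $a$ and $b$. Writing $\Phi_t$ for the flow of \eqref{eq:bbm}, we prove the following.

\begin{thm}\label{thm:main}
Let $M=\R$ or $M=\T$.
\begin{enumerate}
\item If $d$ is odd or $d\le4$, then \eqref{eq:bbm} is globally well-posed in $Z$, and for all $T\in\R$, $\bar u\in Z$, $r>0$ and $a,b\in Z$ with $\omega(a,b)=1$,
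\begin{equation}\label{eq:main}
\area P_{a,b}\big(\Phi_T(B_r(\bar u))\big)\ \ge\ \pi r^2 .
\end{equation}
In particular, $\Phi_T(B_r(\bar u))$ lies in no cylinder $\{|P_{a,b}(u)-\zeta|<R\}$ with $\zeta\in\R^2$ and $R<r$.
\item For any $d$, \eqref{eq:main} holds provided that the solutions with data in $B_r(\bar u)$ exist up to time $T$ and stay in a bounded subset of $Z$. On $\T$, existence alone is enough.
\end{enumerate}
\end{thm}

The main theorem of \cite{R} is the cylinder statement for $M=\T$, $f(u)=u+u^2/2$, $\bar u=0$ and the plane of one Fourier mode. To our knowledge Theorem \ref{thm:main} is new on the line even for the BBM equation, and so is the global existence for $d=4$. For even $d\geq6$ we do not know whether the proviso in (2) can fail.

Gromov's theorem \cite{G} was first carried over to PDEs by Kuksin \cite{K}, for compact perturbations of linear flows (see also \cite{Ri}). This is the tool used in \cite{R}; on the line, translation invariance destroys the compactness it requires. Approximations adapted to each equation have given non-squeezing for the cubic NLS \cite{Bo} and KdV \cite{CKSTT} on the circle, and later for the cubic NLS on $\R$ and $\R^2$ \cite{KVZ1,KVZ2} and KdV on $\R$ \cite{N}. The weak topology plays a central part in the last three papers. Abstract results include that of Abbondandolo and Majer \cite{AM} for convex images, and those of Sukhov and Tumanov \cite{ST} and Fabert \cite{Fa}, which use pseudoholomorphic curves. Recently Abbondandolo \cite{A} constructed a symplectomorphism of Hilbert space that squeezes a ball. Its differential is unbounded on that ball, and he asked whether non-squeezing holds when all derivatives are bounded on bounded sets.

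In Section \ref{sec:abs} we prove non-squeezing under a compactness condition on the differential which is tested on one vector at a time (Theorem \ref{thm:abs}). For maps with uniformly continuous differential, this condition follows from weak continuity (Corollary \ref{cor:weak}). The introduction of \cite{A} reports one more abstract theorem, proved with pseudoholomorphic curves, which recovers several of the PDE results above. We have not been able to consult it and cannot exclude an overlap with these two statements. We then answer Abbondandolo's question in the negative (Theorem \ref{thm:ex}). Section \ref{sec:bbm} contains the global bounds for \eqref{eq:bbm} and the proof of Theorem \ref{thm:main}.

\section{Non-squeezing and symplectic capacity in Hilbert spaces}\label{sec:abs}

\subsection{Setting and abstract theorems}

In this section $Z$ is any separable real Hilbert space of infinite dimension, $J$ is an isometry with $J^2=-I$, and $\omega=\langle J\cdot,\cdot\rangle$. We keep the notation $P_{a,b}$ and write $B_r=B_r(0)$. An invertible operator $A$ which preserves $\omega$ satisfies
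\begin{equation}\label{eq:adj}
A^*=-JA^{-1}J,\qquad\text{hence}\qquad \|A^{-1}\|=\|A\|.
\end{equation}
A map $\Phi:B_r(\bar z)\to Z$ is called \emph{admissible} if it has the following two properties.
\begin{description}
\item[(A1)] $\Phi$ is injective and $C^1$, and each $d\Phi(z)$ is invertible and preserves $\omega$.
\item[(A2)] For each $\rho<r$ and each $e\in Z$, the set $\{d\Phi(z)^{\pm1}e:\ \|z-\bar z\|\le\rho\}$ is precompact in $Z$.
\end{description}
If a family $\mathcal A$ of operators is such that $\mathcal Ae$ is precompact for every $e$, then $\mathcal A$ is bounded, by the Banach--Steinhaus theorem. It follows that $\mathcal A(K)$ is precompact for every precompact set $K$.

\begin{thm}\label{thm:abs}
If $\Phi:B_r(\bar z)\to Z$ is admissible and $\omega(a,b)=1$, then the open set $P_{a,b}(\Phi(B_r(\bar z)))$ has area at least $\pi r^2$.
\end{thm}

\begin{cor}\label{cor:weak}
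The same conclusion holds if $\Phi$ satisfies \emph{(A1)} and if, on each smaller concentric closed ball, $\Phi$ is weakly sequentially continuous and $d\Phi$ is uniformly continuous.
\end{cor}

Bounds on the derivatives are no substitute for weak continuity.

\begin{thm}\label{thm:ex}
There exist $0<R<r$, a unit vector $a$ and a smooth symplectic diffeomorphism $\Phi$ of $Z$ such that $\Phi(B_r)\subset\{|P_{a,Ja}|<R\}$, and such that every derivative of $\Phi$ and of $\Phi^{-1}$ of order at least one is bounded on $Z$.
\end{thm}

\begin{rmq}
Theorem \ref{thm:abs} contains Kuksin's theorem in the form used in \cite{R}. There, up to a fixed linear factor, $d\Phi(z)=I+C(z)$, where the $C(z)$ map the unit ball into one compact set. Since $(I+C)^{-1}=I-C(I+C)^{-1}$, (A2) follows from \eqref{eq:adj}.
\end{rmq}

\subsection{Reduction to finite dimension}

Fix an orthonormal basis of the form $e_1,Je_1,e_2,Je_2,\dots$. Let $Z^n$ be the span of the first $2n$ vectors and $\Pi^n$ the orthogonal projector on $Z^n$. The norm $|\sigma|$ of a $2$-form is its supremum on pairs of unit vectors.

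The restriction of $\Pi^n\Phi$ to $Z^n$ need not be close to a symplectic map. We repair this by conjugating $\Phi$ with a compact diagonal operator whose eigenvalues decrease very slowly. The device is akin to quasicentral approximate units \cite{Ar} and to the slowly varying frequency cutoffs of \cite{KVZ2}.

\begin{lem}\label{lem:approx}
Let $\Phi:B_r\to Z$ be admissible, with $d\Phi(0)=I$. Given $0<\rho<r$, $\delta>0$ and $n_0\geq1$, there are $n\ge n_0$ and a $C^1$ embedding $\psi:\cB_\rho\cap Z^n\to Z^n$ such that
$$|\psi^*\omega-\omega|\le\delta,\qquad \Pi^{n_0}\psi(\cB_\rho\cap Z^n)\subset\Pi^{n_0}\Phi(B_r).$$
\end{lem}

\begin{proof}
Let $\mathcal A=\{d\Phi(z):\|z\|\le\rho\}$ and $\Lambda=\sup_{\mathcal A}\|A\|$. Fix $\eps>0$ with $4\eps(\Lambda+\eps)\le\delta$.

\emph{Step 1: $d\Phi(z)-I$ is compact for $\|z\|\le\rho$.} Take $\rho<\rho'<r$. For $\|y\|\le\rho'-\rho$, the vector
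$$G(y)=\Phi(y+z)-\Phi(y)=\int_0^1d\Phi(y+sz)z\,ds$$
lies in the closed convex hull of $\{d\Phi(x)z:\|x\|\le\rho'\}$, which is compact by (A2). On the unit ball, $dG(0)=d\Phi(z)-I$ is the uniform limit as $h\to0$ of the maps $v\mapsto(G(hv)-G(0))/h$. These have precompact range, so $dG(0)$ is compact.

\emph{Step 2: the diagonal operator.} By (A2) and \eqref{eq:adj}, the sets $\mathcal Ae$ and $\mathcal A^*e$ are precompact for every $e$. Since $\Pi^n\to I$ uniformly on compact sets and each $\Pi^m$ has finite rank, we can choose $n_0<n_1<\cdots$ so that for all $A\in\mathcal A$ and $k\geq0$,
$$\|(I-\Pi^{n_{k+1}})A\Pi^{n_k}\|+\|\Pi^{n_k}A(I-\Pi^{n_{k+1}})\|\le4^{-k-2}.$$
Put $Q_0=\Pi^{n_0}$ and $Q_k=\Pi^{n_k}-\Pi^{n_{k-1}}$. Then $\|Q_jAQ_k\|\le4^{-\max(j,k)}$ whenever $|j-k|\ge2$. For $\frac12\le\theta<1$ let $S=\sum_k\theta^kQ_k$. This is a compact operator of norm one, and it is invertible on each $Z^n$. For $n=n_l$ we have
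$$S^{-1}\Pi^nAS\Pi^n-\Pi^nA\Pi^n=\sum_{j,k\le l}(\theta^{k-j}-1)Q_jAQ_k .$$
The terms with $j=k$ vanish. By orthogonality, each of the two sums $\sum_jQ_jAQ_{j\pm1}$ has norm at most $\Lambda$. The whole sum therefore has norm at most
$$2\Lambda(\theta^{-1}-1)+\sum_{|j-k|\ge2}|\theta^{k-j}-1|\,4^{-\max(j,k)} .$$
The general term is dominated by $2^{-\max(j,k)}$, so this bound tends to $0$ as $\theta\to1$. We fix $\theta$ such that
\begin{equation}\label{eq:comm}
\|S^{-1}\Pi^nAS\Pi^n-\Pi^nA\Pi^n\|\le\eps\qquad\text{for all }A\in\mathcal A\text{ and all }n=n_l .
\end{equation}

\emph{Step 3: the embedding.} The set $\mathcal K=S\cB_\rho\subset\cB_\rho$ is compact and convex. As $\Phi$ is injective and locally bi-Lipschitz, there is $c>0$ with $\|\Phi(x)-\Phi(y)\|\ge c\|x-y\|$ on $\mathcal K$. By Step 1 and the continuity of $d\Phi$, the set $\{d\Phi(z)-I:z\in\mathcal K\}$ is a norm-compact set of compact operators. Hence, for some $n=n_l$,
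\begin{equation}\label{eq:tail}
\|(I-\Pi^n)d\Phi(z)\Pi^n\|\le\|(I-\Pi^n)(d\Phi(z)-I)\|\le\min(\eps,c/2),\qquad z\in\mathcal K .
\end{equation}
Define
$$\psi(x)=S^{-1}\Pi^n\Phi(Sx),\qquad x\in B_r\cap Z^n .$$
Let $x,y\in\cB_\rho\cap Z^n$. Integrating \eqref{eq:tail} along the segment $[Sx,Sy]$ gives
$$\|\psi(x)-\psi(y)\|\ge\|\Pi^n(\Phi(Sx)-\Phi(Sy))\|\ge\tfrac c2\|Sx-Sy\|\ge\tfrac c2\theta^l\|x-y\|,$$
so $\psi$ is an embedding of $\cB_\rho\cap Z^n$. By \eqref{eq:comm} and \eqref{eq:tail}, $\|d\psi(x)v-d\Phi(Sx)v\|\le2\eps\|v\|$ for $v\in Z^n$. Since $d\Phi(Sx)$ preserves $\omega$, we get $|\psi^*\omega-\omega|\le4\eps(\Lambda+\eps)\le\delta$. Finally, $\Pi^{n_0}\psi(x)=\Pi^{n_0}\Phi(Sx)$.
\end{proof}

\subsection{Non-squeezing and an invariant capacity}

\subsubsection{The finite-dimensional case}
Gromov's theorem \cite{G} states that a ball of radius $r$ in $\R^{2n}$ has no smooth symplectic embedding in $\{p_1^2+q_1^2<R^2\}$ if $R<r$. To pass from discs to areas we use a standard fact.

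\begin{lem}\label{lem:plane}
A compact subset of $\R^2$ of area less than $\pi R^2$ has a neighbourhood which embeds symplectically in the open disc of radius $R$.
\end{lem}

\begin{proof}
Take a smooth $\lambda>0$, equal to $1$ near the set and to a multiple of a Gaussian near infinity, with $\int\lambda<\pi R^2$. Let $m(x)=\int\lambda(x,y)\,dy$. The map
$$(x,y)\mapsto\Big(\int_{-\infty}^xm,\ \frac1{m(x)}\int_{-\infty}^y\lambda(x,\cdot)\Big)$$
embeds $\R^2$ in $(0,\pi R^2)\times(0,1)$ and has Jacobian $\lambda$. Compose it with $(s,t)\mapsto\sqrt{s/\pi}\,e^{2\pi it}$.
\end{proof}

The next lemma is a form of M\"uller's non-squeezing theorem for almost symplectic embeddings \cite{Mu}. We include the proof, by Moser's method \cite{Mo}, because the constant must not depend on $n$.

\begin{lem}\label{lem:almost}
Let $\psi:\cB_\rho\cap Z^n\to Z^n$ be a $C^1$ embedding with $|\psi^*\omega-\omega|\le\delta<1$, and let $a,b\in Z^n$ satisfy $\omega(a,b)=1$. Every open set $U$ containing the range of $P_{a,b}\circ\psi$ has area at least $(1-\delta)\pi\rho^2$.
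\end{lem}

\begin{proof}
After a $C^1$-small perturbation, which increases $\delta$ arbitrarily little, we may assume that $\psi$ is smooth. The closed form $\sigma=\psi^*\omega-\omega$ has the primitive $\lambda_x=\int_0^1s\,\sigma_{sx}(x,\cdot)\,ds$, and $|\lambda_x|\le\delta\|x\|/2$. For $0\le t\le1$, define $Y_t$ by $(\omega+t\sigma)(Y_t,\cdot)=-\lambda$. Then
$$\|Y_t(x)\|\le\frac{\delta\|x\|}{2(1-t\delta)} .$$
The flow $\chi_t$ of $Y_t$ thus satisfies $\|\chi_t(x)\|\le(1-t\delta)^{-1/2}\|x\|$, and it exists up to $t=1$ when $\|x\|<\rho\sqrt{1-\delta}$. By Cartan's formula $\chi_t^*(\omega+t\sigma)=\omega$, so $\psi\circ\chi_1$ is a symplectic embedding.

Let $\rho'<\rho\sqrt{1-\delta}$ and $\pi R^2>\area U$. Split $Z^n$ as the product of the plane of $a,b$ and its symplectic orthogonal. In the first factor, apply Lemma \ref{lem:plane} to the compact set $P_{a,b}\psi\chi_1(\cB_{\rho'}\cap Z^n)\subset U$. Gromov's theorem gives $\rho'\le R$, which proves the lemma.
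\end{proof}

\subsubsection{The case of a Hilbert space}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Let $A=d\Phi(\bar z)$. Replacing $\Phi$ by $A^{-1}\Phi(\bar z+\cdot)$ and $(a,b)$ by $(A^{-1}a,A^{-1}b)$, we may assume $\bar z=0$ and $d\Phi(0)=I$. Choose the basis so that $a,b\in Z^2$; then $P_{a,b}=P_{a,b}\Pi^2$. The set $U=P_{a,b}\Phi(B_r)$ is open by (A1). Lemma \ref{lem:approx} with $n_0=2$ and Lemma \ref{lem:almost} give $\area U\ge(1-\delta)\pi\rho^2$ for all $\rho<r$ and $0<\delta<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
We check (A2). Closed balls are weakly sequentially compact, so let $z_j\rightharpoonup z$ in $\cB_\rho(\bar z)$, and set $A_j=d\Phi(z_j)$, $A=d\Phi(z)$. It is enough to show that $A_j^{\pm1}e\to A^{\pm1}e$ in norm. The operators $A_j^{\pm1}$ are uniformly bounded, by the uniform continuity of $d\Phi$ and \eqref{eq:adj}.

Let $v_j\rightharpoonup v$. As $h\to0$, the quotient $(\Phi(z_j+hv_j)-\Phi(z_j))/h$ tends to $A_jv_j$ uniformly in $j$. For fixed small $h$ it tends weakly to $(\Phi(z+hv)-\Phi(z))/h$. Therefore $A_jv_j\rightharpoonup Av$. Applying this to weakly convergent subsequences of $A_j^{-1}v_j$, we also get $A_j^{-1}v_j\rightharpoonup A^{-1}v$.

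Let $(C_j,C)$ be $(A_j,A)$ or $(A_j^{-1},A^{-1})$. Constant sequences $v_j$ show that $C_j^*e\rightharpoonup C^*e$. The choice $v_j=C_j^*e$ then gives $\|C_j^*e\|^2=\langle e,C_jv_j\rangle\to\|C^*e\|^2$. So $C_j^*e\to C^*e$ in norm for every $e$, and \eqref{eq:adj} concludes the proof.
\end{proof}

For a nonempty open set $\OO\subset Z$, let $c(\OO)$ be the supremum of $\pi r^2$ over all admissible maps $B_r\to\OO$.

\begin{cor}\label{cor:cap}
The function $c$ is monotone and satisfies $c(\lambda\OO)=\lambda^2c(\OO)$ for $\lambda>0$. It equals $\pi r^2$ on $B_r$ and on the cylinders $\{|P_{a,Ja}|<r\}$ with $\|a\|=1$. It is invariant under every diffeomorphism $\Phi$ of $Z$ such that $\Phi$ and $\Phi^{-1}$ are admissible on all balls.
\end{cor}

\begin{proof}
The first two properties are clear, and the third follows from Theorem \ref{thm:abs}. If $\phi:B_r\to\OO$ is admissible, it is bounded on smaller balls. Then $\Phi\circ\phi$ is admissible, by the chain rule and the observation following (A2). Hence $c(\Phi(\OO))\ge c(\OO)$, and the same argument applies to $\Phi^{-1}$.
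\end{proof}

\subsection{A squeezing map with bounded derivatives}

We now prove Theorem \ref{thm:ex}, which is not needed in Section \ref{sec:bbm}. The failure of Brouwer's theorem in Hilbert space yields a function which is quadratic at infinity and whose gradient stays away from zero. This function lets us displace the unit ball with energy less than $\pi$. The folding construction of Lalonde and McDuff \cite{LM} then turns the displacement into a squeezing.

We say that a smooth map is $C_b^\infty$ if it and all its derivatives are bounded on bounded sets. This class is stable under composition and contains the flow of every bounded $C^\infty_b$ vector field. Cutoffs on Hilbert spaces are smooth functions of the norm, with values in $[0,1]$ and bounded support. In this subsection norms are written $|\cdot|$. Let $E$ be the real space $\ell^2$, with basis $(e_i)_{i\ge1}$, and put
$$W=(E\oplus\R)\oplus E\ni w=(x,y),\qquad x=(x',x_0),\qquad Q(w)=\tfrac12(|x|^2-|y|^2).$$

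\begin{lem}\label{lem:unlink}
There is an isotopy $(h_s)_{0\le s\le1}$ of $W$, with $h_0=I$ and $h_s=I$ outside a fixed ball, such that $(s,w)\mapsto h_s^{\pm1}(w)$ are $C_b^\infty$ and $h_1=(X,Y)$ satisfies $\inf_W(|x|+|Y(x,y)|)>0$.
\end{lem}

\begin{proof}
We first build a $C_b^\infty$ map $G:E\to E$ with $|G|\ge1/16$ and $G(y)=y$ for $|y|\ge1$. This is a smooth version of the Lipschitz contractibility of the sphere \cite{BS}. Let
$$V(y)=\sum_{i,j\geq1}y_iy_j\,e_{2^i3^j},$$
so that $|V(y)|=|y|^2$ and $V(y)\perp e_1$. If $s_n$ is the norm of the first $n$ coordinates of $y$, the first $n$ coordinates of $V(y)$ have norm at most $s_{n-1}^2$. Thus $|y+V(y)|\le\frac14$ implies $s_n\le s_{n-1}^2+\frac14$, and by induction $|y|\le\frac12$. For a unit vector $u$ we conclude that $|u+V(u)|>\frac14$. Taking the scalar product with $u+V(u)$ then gives
$$|\alpha u+\beta V(u)|\ge\tfrac12(\alpha+\beta)|u+V(u)|\ge\tfrac18(\alpha+\beta)\qquad(\alpha,\beta\ge0).$$
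Now let $\alpha+\beta+\gamma=1$ be a smooth partition of unity in the variable $|y|$, with $\gamma=1$ near $0$, $\gamma=0$ on $[\frac12,\infty)$, $\alpha=0$ on $[0,\frac12]$ and $\alpha=1$ on $[1,\infty)$. The map $G(y)=\alpha y+\beta V(y/|y|)+\gamma e_1$ has the required properties, and it maps the closed unit ball into itself.

Let $\chi$ be a cutoff equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. Let $\eta\in C_c^\infty((\frac12,2))$ with $\eta(1)=1$. The vector fields
$$\big(\chi(x/3)\chi(y)\,(y,1),\ 0\big)\qquad\text{and}\qquad\big(0,\ \chi(y)\,\eta(x_0)\,(G-I)(x'/x_0)\big)$$
are $C_b^\infty$ and have bounded support. Let $h_s$ be the time $s$ map of the first, followed by that of the second. For $s=1$ these two maps act as
$$(0,y)\mapsto\big(\chi(y)(y,1),\,y\big)\mapsto\big(\chi(y)(y,1),\,G(y)\big).$$
Since $h_1$ is Lipschitz, $|Y(x,y)|\ge\frac1{16}-C|x|$.
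\end{proof}

\begin{lem}\label{lem:nocrit}
There is a $C_b^\infty$ function $g(\theta,w)$ on $\R\times W$, periodic in $\theta$ and zero for large $|w|$, such that $F=Q+g$ satisfies $\inf|\nabla_{\theta,w}F|>0$.
\end{lem}

\begin{proof}
Let $Q_+=|x|^2-\eps|y|^2$ and $Q_-=\eps|x|^2-|y|^2$. By Lemma \ref{lem:unlink}, for small $\eps>0$ there is $c_1>0$ such that
$$Q_+-Q_-\circ h_1=|x|^2+|Y|^2-\eps(|X|^2+|y|^2)\ge c_1\quad\text{on }W.$$
Let $s:[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. Define a smooth function $F_0$, of period $2$ in $\theta$, by
$$F_0(\theta,\cdot)=\begin{cases}\big((1-s)Q_++sQ_-\big)\circ h_s,& s=s(\theta),\quad 0\le\theta\le1,\\ (1-s)\,Q_-\circ h_1+sQ_+,& s=s(\theta-1),\quad 1\le\theta\le2.\end{cases}$$
For large $|w|$ we have $F_0=\lambda_1(\theta)|x|^2-\lambda_2(\theta)|y|^2$ with $\eps\le\lambda_i\le1$. Put $T_\theta w=(x/\sqrt{2\lambda_1},\,y/\sqrt{2\lambda_2})$, and choose $R_0\ge1$ such that $F_0(\theta,T_\theta w)=Q(w)$ for $|w|\ge R_0$. Let $\chi$ be a cutoff equal to $1$ for $|w|\le R_0$.

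Take a smooth function $\kappa$ of period $2$ such that, in $[0,2]$, $\kappa'>0$ outside a compact subinterval of $(1,2)$ on which $s'(\theta-1)>0$. After multiplying $\kappa$ by a small positive constant, we have
$$\kappa'>0\ \text{ on }[0,1],\qquad\kappa'(\theta)+c_1s'(\theta-1)>0\ \text{ on }[1,2],\qquad|\kappa|\,|\nabla\chi|\le\tfrac12 .$$
Set $F(\theta,w)=F_0(\theta,T_\theta w)+\kappa(\theta)\chi(w)$.

Suppose that $\nabla F(\theta_j,w_j)\to0$, with $\theta_j\in[0,2]$. Since $|\nabla_wF|\ge\frac12$ for $|w|\ge R_0$, we may assume $|w_j|<R_0$. Writing $v_j=T_{\theta_j}w_j$, we obtain
$$\nabla_wF_0(\theta_j,v_j)\to0,\qquad\partial_\theta F_0(\theta_j,v_j)+\kappa'(\theta_j)\to0 .$$
Along a subsequence with $\theta_j\in[0,1]$, the first limit forces $h_{s(\theta_j)}(v_j)\to0$, because the quadratic forms are uniformly nondegenerate and $(dh_s)^{-1}$ is bounded. Then $\partial_\theta F_0(\theta_j,v_j)\to0$, which contradicts the second limit. Along a subsequence with $\theta_j\in[1,2]$, we have $\partial_\theta F_0\ge c_1s'(\theta_j-1)$, which also contradicts it.
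\end{proof}

Let $Z'=(W\oplus\R)^2$, with positions $(q,\theta)$, momenta $(p,\mu)$ and form $\omega'=dp\wedge dq+d\mu\wedge d\theta$. Hamilton's equations are $\dot q=\partial_pK$, $\dot p=-\partial_qK$, and likewise for $(\theta,\mu)$.

\begin{lem}\label{lem:displace}
There are a $C_b^\infty$ Hamiltonian $K_t$ on $Z'$, zero for $t\notin(0,1)$, with $C_b^\infty$ flow $\phi_t$, and a smooth function $k$ with $\int_0^1k=2.9$, such that for $|z|\le1$,
$$0\le K_t(\phi_t(z))\le k(t)\qquad\text{and}\qquad|\phi_1(z)|>1.5 .$$
\end{lem}

\begin{proof}
Let $5c=\inf|\nabla F|$ and $\Sigma(x,y)=(x,-y)$, so that $\nabla Q=\Sigma$. Put
$$K^0=-\chi(p)\,g(\theta,q+\Sigma p),$$
where the cutoff $\chi$ is $1$ for $|p|\le c+1+\sup|\nabla g|$ and $0$ for $|p|\ge C$. In the first of these regions, $\theta$ and $w=q+\Sigma p$ are constant along the flow, and $(\dot p,\dot\mu)=(\nabla_wg,\partial_\theta g)$. A trajectory with $|p(1)|\le c$ stays in that region for $0\le t\le1$, so it satisfies
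$$\nabla_wF(\theta,w)=\Sigma q(0)+p(1),\qquad\partial_\theta F(\theta,w)=\mu(1)-\mu(0).$$
By the choice of $c$, the time one map of $K^0$ moves $\{|q|\le c,|\mu|\le c\}$ off $\{|p|\le c,|\mu|\le c\}$.

Next we make this Hamiltonian small. Let $\varrho$ be a radial diffeomorphism of $W$, linear near $0$ and near infinity, which maps the spheres of radii $1.5$ and $1.6$ to those of radii $c$ and $C$. For $\eta>0$, the diffeomorphism
$$\Theta(q,\theta,p,\mu)=\Big(\frac{(d\varrho(p)^*)^{-1}q}{\eta},\ \frac{2\theta}{c\eta},\ \varrho(p),\ \frac{c\mu}2\Big)$$
is $C_b^\infty$ together with its inverse, and $\Theta^*\omega'=\eta^{-1}\omega'$. It therefore conjugates the flow of $K^2=\eta K^0\circ\Theta$ to that of $K^0$. Fix $\eta$ so that $|K^2|\le0.05$. The time one map of $K^2$ fixes the points with $|p|>1.6$. For some $\eta'>0$, it moves $\{|q|\le\eta',|\mu|\le2\}$ off $\{|p|\le1.5,|\mu|\le2\}$.

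Let $K^1=2.7\sqrt{|q|^2+\nu^2}$. Its time one map changes only $p$, to $p-2.7\,q/\sqrt{|q|^2+\nu^2}$. For small $\nu>0$, we have $K^1\le2.8$ on $\{|q|\le1\}$, and the points with $|p|\le1$ and $|q|\ge\eta'$ are sent into $\{|p|>1.6\}$. Hence the time one map of $K^1$, followed by that of $K^2$, sends every $z$ with $|z|\le1$ into $\{|z|>1.5\}$, whether $|q|\le\eta'$ or $|q|\geq\eta'$.

Finally, take smooth $\beta_1,\beta_2\ge0$ of integral one, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. Set $K_t=\beta_1(t)K^1+\beta_2(t)(K^2+0.05)$ and $k=2.8\beta_1+0.1\beta_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Identify $Z$ with $\R^2\times Z'$, with the form $dt\wedge d\tau+\omega'$.

\emph{Folding.} The simply connected domain
$$\Omega=\big((-1,0)\times(0,3.15)\big)\cup\big([0,1]\times(0,0.01)\big)\cup\big((1,2)\times(0,3.15)\big)$$
has area greater than $2\pi$. It contains two nested smooth closed discs of areas $\pi$ and $2\pi$, the smaller one lying in $\{t<0\}$. By Moser's argument there is a symplectic embedding $\alpha$ of the closed disc of radius $\sqrt2$ in $\Omega$ which sends the closed unit disc into $\{t<0\}$. (Start from a diffeomorphism matching the two pairs of discs. Since the areas agree, the primitive in Moser's argument can be chosen to vanish on the tangents to both circles, and the flow then preserves them.)

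Consider the symplectic diffeomorphism
$$\mathcal L(t,\tau,z)=\big(t,\ \tau+K_t(\phi_t(z)),\ \phi_t(z)\big)$$
and the symplectic covering $\Gamma(t,\tau)=\sqrt{2\tau/\pi}\,e^{-i\pi t}$, defined for $\tau>0$, which identifies $t$ with $t+2$. On $B_{\sqrt2}$ put
$$\Psi=(\Gamma\times I)\circ\mathcal L\circ(\alpha\times I).$$
A point $(t,\tau,z)$ of $(\alpha\times I)(B_{\sqrt2})$ with $t\ge0$ has $|z|<1$, so Lemma \ref{lem:displace} applies to it. After $\mathcal L$, the coordinate $\tau$ is thus bounded below by a positive constant. Moreover the $Z'$ component has norm less than $\sqrt2$ if $t<0$, and greater than $1.5$ if $t>1$. Hence $\Psi$ is injective. It satisfies (A1), and all its derivatives are bounded.

The two large rectangles of $\Omega$ have the same image under $\Gamma$. So the projection of $\Psi(B_{\sqrt2})$ on $\R^2$ lies in a compact set of area at most $3.15+0.01+2.9=6.06$. Define $R<r<\sqrt2$ by $\pi R^2=6.1$ and $\pi r^2=6.2$. After composing with the map of Lemma \ref{lem:plane}, we may assume that $\Psi(B_{\sqrt2})$ lies in the cylinder of radius $R$.

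\emph{Extension.} We extend $\Psi|_{B_r}$ to $Z$ as in \cite{EH}, keeping track of the bounds. Up to an affine symplectic map, which we restore at the end, $\Psi(0)=0$ and $d\Psi(0)=I$. The symplectic embeddings
$$\Psi_s(z)=s^{-1}\Psi(sz)=\int_0^1d\Psi(s\lambda z)z\,d\lambda,\qquad0\le s\le1,$$
join the identity to $\Psi$ and have bounded derivatives of all orders in $(s,z)$. By \eqref{eq:adj}, $\|d\Psi_s(z)^{-1}\|\le\Lambda$ for some constant $\Lambda$. Lifting segments, we see that $\Psi_s(B_{\sqrt2})$ contains the ball with centre $\Psi_s(z)$ and radius $(\sqrt2-|z|)/\Lambda$.

Let $k_s$ be the primitive of the closed form $-\omega(\partial_s\Psi_s,d\Psi_s\,\cdot)$ which vanishes at $0$. Let $\chi$ be a cutoff equal to $1$ on $B_r$ and supported in $\cB_{r'}$, where $r<r'<\sqrt2$. Extend $(\chi k_s)\circ\Psi_s^{-1}$ by zero to $Z$. Its support stays at a uniformly positive distance from the complement of $\Psi_s(B_{\sqrt2})$, so this Hamiltonian is smooth on $[0,1]\times Z$. All its derivatives are bounded, by the chain rule and the bound on $d\Psi_s^{-1}$. Its time one map agrees with $\Psi$ on $B_r$ and has the required bounds.
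\end{proof}

\section{Application to the generalized BBM equations}\label{sec:bbm}

We return to the space $Z$ of the introduction. With $L=\partial_x(1-\partial_x^2)^{-1}$, equation \eqref{eq:bbm} becomes
\begin{equation}\label{eq:ode}
u_t=X(u),\qquad X(u)=-Lf(u).
\end{equation}

\subsection{Multilinear estimates}

A comparison of symbols gives
\begin{equation}\label{eq:L}
\|u\|_{H^{1/2}}\le\|u\|_Z,\qquad\|Lg\|_Z\le\|g\|_{H^{-1/2}}\le\|g\|_{L^2}.
\end{equation}
In particular $Z\subset L^q$ for $2\le q<\infty$, and by H\"older's inequality
\begin{equation}\label{eq:multi}
\|L(u_1\cdots u_k)\|_Z\le C_k\|u_1\|_Z\cdots\|u_k\|_Z .
\end{equation}
The convolution kernel of $L$ is $-\frac12\sgn(x)e^{-|x|}$, periodized if $M=\T$. It lies in $L^1\cap L^\infty$, so
\begin{equation}\label{eq:young}
\|Lg\|_{L^q}\le C\|g\|_{L^p},\qquad1\le p\le q\le\infty .
\end{equation}

For even degrees we use a modified energy, as in the $I$-method \cite{I}; see \cite{Fo} for that method in the case $d=2$. For $N\ge1$ let
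$$\mu_N(\xi)=\min\big(1,(N/|\xi|)^{4/3}\big),\qquad E_N(u)=\int(1+\xi^2)\mu_N(\xi)|\widehat u(\xi)|^2d\xi .$$
This is a continuous quadratic form on $Z$, and $\|u\|_{H^{1/3}}^2\le E_N(u)$.

\begin{lem}\label{lem:energy}
If $d\le4$, there is a constant $C_f$ such that for all $u\in Z$ and $N\ge1$,
$$|dE_N(u)X(u)|\le C_fN^{-3/2}\big(E_N(u)^{3/2}+E_N(u)^{5/2}\big).$$
\end{lem}

\begin{proof}
The function $m(\xi)=\xi\mu_N(\xi)$ is odd and $1$-Lipschitz, and $|m(\xi)|\le\min(|\xi|,N)$. After symmetrization, the contribution of $u^k$ to $dE_N(u)X(u)$ is a constant multiple of
$$I_k=\int_{\xi_0+\dots+\xi_k=0}\big(m(\xi_0)+\dots+m(\xi_k)\big)\,\widehat u(\xi_0)\cdots\widehat u(\xi_k).$$
We have $I_1=0$. For $2\le k\le4$, order the frequencies so that $|\xi_0|\ge\dots\ge|\xi_k|$. The symbol vanishes if $|\xi_0|\le N$. Otherwise $|\xi_1|\ge N/4$. Since $|m(\xi_0)+m(\xi_1)|\le\min(|\xi_0+\xi_1|,2N)$, the symbol is then at most $C\min(|\xi_2|,N)$ in modulus.

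Define $U$ and $V$ by $\widehat U=|\widehat u|$ and $\widehat V=\min(|\xi|,N)|\widehat u|$. Split $U=U_h+U_l$, where $U_h$ carries the frequencies $|\xi|\ge N/4$. Then
\begin{equation}\label{eq:Ik}
|I_k|\le C\int_MU_h^2\,V\,U^{k-2}dx\le C\sum_{q=3}^{k+1}\|U_h\|_{L^q}^{q-1}\|V\|_{L^q}\|U_l\|_{L^\infty}^{k+1-q}.
\end{equation}
Write $E=E_N(u)$ and $\lambda=((1+\xi^2)\mu_N)^{1/2}$. The Cauchy--Schwarz inequality gives $\|U_l\|_{L^\infty}\le CE^{1/2}$. Both $N\mathbf 1_{|\xi|\ge N/4}/\lambda$ and $\min(|\xi|,N)/\lambda$ are at most $C\min(1,(N/|\xi|)^{1/3})$. Let $\frac1s=\frac12-\frac1q$. As $3\le q\le5$, we have $s>3$, so this last function has $L^s$ norm at most $CN^{1/s}$. The Hausdorff--Young and H\"older inequalities now give
$$\|U_h\|_{L^q}\le CN^{-\frac12-\frac1q}E^{1/2},\qquad\|V\|_{L^q}\le CN^{\frac12-\frac1q}E^{1/2}.$$
The term of index $q$ in \eqref{eq:Ik} is thus at most $CN^{-q/2}E^{(k+1)/2}$, and the lemma follows.
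\end{proof}

\subsection{Hamiltonian structure}

Let $F$ be the primitive of $f$ vanishing at $0$, and let $H(u)=\int_MF(u)\,dx$. This is a continuous polynomial on $Z$, with $dH(u)v=\int f(u)v\,dx$. Its gradient in $Z$ is obtained by applying the multiplier $|\xi|/(1+\xi^2)$ to $f(u)$. Therefore $J\nabla H(u)=-Lf(u)=X(u)$.

\subsection{Verification of (A1)}

\subsubsection{Local theory}
By \eqref{eq:multi}, $X$ is a continuous polynomial vector field on $Z$. So \eqref{eq:ode} has a unique maximal solution for each datum in $Z$, which depends smoothly on the datum and continues as long as its norm stays bounded. The Hamiltonian $H$ is conserved. Since $d^2H$ is symmetric, $\omega(v,w)$ is constant for any two solutions $v,w$ of the linearized equation. Hence $\Phi_T$ satisfies (A1) on every ball on which it is defined.

\subsubsection{Global theory}

\begin{lem}\label{lem:crit}
Let $u$ solve \eqref{eq:ode} on an interval containing $0$ and contained in $[-T,T]$. If $\|u(0)\|_Z\le R$ and $\|u(t)\|_{L^2}+\|u(t)\|_{L^d}\le A$ on this interval, then $\|u(t)\|_Z\le C(A,R,T)$ there.
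\end{lem}

\begin{proof}
By \eqref{eq:young},
$$\|u_t\|_{L^{2d}}\le C\Big(\|u\|_{L^2}+\sum_{k=2}^d\|u^k\|_{L^1}\Big)\le C(A).$$
So $u$ is bounded in $L^2\cap L^{2d}$, and $f(u)$ is bounded in $L^2$. By \eqref{eq:L}, $u_t$ is bounded in $Z$.
\end{proof}

\begin{thm}\label{thm:global}
Assume that $d$ is odd or $d\le4$. Then all solutions of \eqref{eq:ode} are global. For all $R,T>0$ there is $R'$ such that $\Phi_t(B_R)\subset B_{R'}$ for $|t|\le T$.
\end{thm}

\begin{proof}
Let $u_0\in B_R$. By Lemma \ref{lem:crit} it suffices to bound $u(t)$ in $L^2\cap L^d$, in terms of $R$ and $T$, on the part of $[-T,T]$ where it exists.

\emph{Odd degree.} As in \cite{KK,Bar}, we use the Hamiltonian. For real $y$ we have $y^{d+1}\le C\sgn(c_d)F(y)+C'y^2$, so the conservation of $H$ gives $\|u\|_{L^{d+1}}^{d+1}\le C_R(1+\|u\|_{L^2}^2)$. By \eqref{eq:young},
$$\Big|\frac d{dt}\|u\|_{L^2}^2\Big|=2\Big|\int f(u)\,Lu\,dx\Big|\le C\sum_{k=1}^d\|u\|_{L^{k+1}}^{k+1}\le C_R(1+\|u\|_{L^2}^2).$$
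Gronwall's lemma bounds $u$ in $L^2$, hence in $L^{d+1}$ and in $L^d$.

\emph{Degree at most four.} Put $e_N(t)=E_N(u(t))/N$. By Lemma \ref{lem:energy},
$$|e_N'|\le C_f\big(N^{-1}e_N^{3/2}+e_N^{5/2}\big)\le2C_f\,e_N\qquad\text{as long as }e_N\le1 .$$
The term $e_N^{5/2}$ carries no negative power of $N$, so we need $e_N(0)$ to be small. Summing over $N=1,2,4,\dots$, we have $\sum_NN^{-1}\mu_N(\xi)\le C(1+\xi^2)^{-1/2}$, and therefore
$$\sum_Ne_N(0)\le C\|u_0\|_{H^{1/2}}^2\le CR^2 .$$
Consequently there is $N_0=N_0(R,T)$ such that, for each $u_0\in B_R$, some $N\le N_0$ satisfies $e_N(0)\le\frac12\exp(-2C_fT)$. For this $N$, a continuity argument gives $e_N(t)\le\frac12$ for $|t|\le T$. Thus $\|u(t)\|_{H^{1/3}}^2\le N_0$. Since $H^{1/3}\subset L^2\cap L^4$, the proof is complete.
\end{proof}

\subsection{Verification of (A2)}

\begin{prop}\label{prop:compact}
Let $d$ be arbitrary. Let $\mathcal B\subset Z$ be a set of data whose solutions exist and stay in $B_{R'}$ between the times $0$ and $T$. For every $e\in Z$, the set $\{d\Phi_T(u_0)^{\pm1}e:\ u_0\in\mathcal B\}$ is precompact in $Z$.
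\end{prop}

\begin{proof}
Let $\mathcal A=\{dX(u):u\in B_{R'}\}$, where $dX(u)v=-L(f'(u)v)$. Since $f'(u)-c_1$ is bounded in $L^4$, \eqref{eq:L} gives
\begin{equation}\label{eq:lin}
\|L(f'(u)v)\|_Z\le C_{R'}\big(\|v\|_{L^2}+\|v\|_{L^4}\big),\qquad u\in B_{R'} .
\end{equation}
Fix $v\in C_c^\infty(M)$. The functions $f'(u)v$, $u\in B_{R'}$, are bounded in $L^2$ and supported in one compact set. By Rellich's theorem they form a precompact subset of $H^{-1/2}$, whose image under $L$ is precompact in $Z$. By \eqref{eq:lin} and the density of $C_c^\infty$ in $L^2\cap L^4$, the set $\mathcal Av$ is precompact for every $v\in Z$. By the observation following (A2), the set $\mathcal A^ne=\{A_1\cdots A_ne:A_i\in\mathcal A\}$ is precompact for every $n$.

Assume $T>0$, the other case being the same, and put $A(t)=dX(\Phi_t(u_0))\in\mathcal A$. Solving the linearized equation by iteration gives
$$d\Phi_T(u_0)e=\sum_{n\ge0}\ \int_{0<t_n<\dots<t_1<T}A(t_1)\cdots A(t_n)e\ dt_1\cdots dt_n .$$
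The term of index $n$ lies in $T^n/n!$ times the closed convex hull of $\mathcal A^ne$, a compact set independent of $u_0$. Its norm is at most $(CT)^n\|e\|_Z/n!$, so the series converges uniformly in $u_0$. The sums therefore form a precompact set. The vector $d\Phi_T(u_0)^{-1}e$ is given by the same series with $(-1)^nA(t_n)\cdots A(t_1)$ in the integrand, and the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that, for each $\rho<r$, the solutions with data in $\cB_\rho(\bar u)$ exist up to time $T$ and stay in a bounded subset of $Z$. Then $\Phi_T$ is admissible on $B_r(\bar u)$, by the local theory and Proposition \ref{prop:compact}, and Theorem \ref{thm:abs} gives \eqref{eq:main}. With Theorem \ref{thm:global}, this proves (1) and the first assertion of (2).

Now let $M=\T$, and assume only that the solutions exist up to time $T$. By \eqref{eq:young}, $X$ is also a continuous polynomial vector field on $L^{2d}(\T)$, and $\cB_\rho(\bar u)$ is compact in that space. By continuous dependence in $L^{2d}$, the solutions with data in $\cB_\rho(\bar u)$ are uniformly bounded in $L^{2d}$ up to time $T$. Lemma \ref{lem:crit} bounds them in $Z$, and we are back in the previous case.
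\end{proof}

In case (1), both $\Phi_T$ and $\Phi_{-T}$ are admissible on every ball. By Corollary \ref{cor:cap}, the flow therefore preserves the capacity $c$ of every nonempty open subset of $Z$.

\end{document}
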